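\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Sh}{\mathfrak S}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Rigidity of Pansu spheres]{WEAKLY UMBILIC HYPERSURFACES AND RIGIDITY OF PANSU SPHERES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Umbilicity in the Heisenberg group $H_n$, $n\ge2$, consists of two conditions on the shape operator. We show that either one alone forces a closed, connected, immersed hypersurface of positive constant $p$-mean curvature to be a Pansu sphere. In fact it is enough that, at each regular point, the characteristic direction be principal or the shape operator commute with $J$ in the complex tangent directions. No topological assumption is made.
\end{abstract}
\maketitle

\section{Introduction and statement of the results}

Among closed hypersurfaces of Euclidean space, the round sphere can be recognized in two classical ways. It is the only umbilic one, and by Alexandrov's theorem \cite{Al} it is the only embedded one of constant mean curvature. In the Heisenberg group $H_n$ the corresponding models are the Pansu spheres
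\[
S_\lambda:\quad |t|=\frac1{2\lambda^2}\Big(\lambda|z|\sqrt{1-\lambda^2|z|^2}+\cos^{-1}\lambda|z|\Big),\qquad |z|\le\frac1\lambda,
\]
whose $p$(or horizontal)-mean curvature is $2n\lambda$. Ritor\'e and Rosales \cite{RR2} proved an Alexandrov-type theorem for $n=1$. For $n\ge2$ such a theorem is, to our knowledge, available only under additional hypotheses.

Rotationally invariant hypersurfaces were treated in \cite{RR1}. Cheng, Chiu, Hwang and Yang \cite{CCHY1} introduced umbilicity, and proved that a closed, connected, umbilic hypersurface with positive constant $p$-mean curvature and nonzero Euler number is a Pansu sphere. They showed later \cite{CCHY2} that closed umbilic hypersurfaces are rotationally invariant, and Chiu, Lai and Liu \cite{CLL} completed the classification of the umbilic ones. In another direction, Chen, Kao and Lien have recently characterized Pansu spheres among $C^2$ boundaries by volume-preserving stability \cite{CKL1}, and as the solutions of the isoperimetric problem \cite{CKL2}. Here we assume neither stability nor embeddedness, and we replace umbilicity by a condition which does not imply rotational invariance.

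We keep the setting of \cite{CCHY1}. Thus $n\ge2$, and $\Sigma$ is an immersed $C^2$ hypersurface of $H_n$. A point of $\Sigma$ is singular if $T\Sigma$ equals the contact plane $\xi$ there, and regular otherwise. The regular part is assumed to be $C^\infty$. On it we have the orthogonal splitting
\[
\xi\cap T\Sigma=\xi'\oplus\mathbb Re_n,
\]
where $\xi'$ is $J$-invariant, $e_n$ is the unit characteristic direction, and $e_{2n}=Je_n$ is the horizontal normal. The function $\alpha$ is determined by $T+\alpha e_{2n}\in T\Sigma$, where $T=\partial/\partial t$. Put $J'=J$ on $\xi'$ and $J'e_n=0$. The shape operator
\[
\Sh v=-\nabla_ve_{2n}+\alpha J'v,\qquad v\in\xi\cap T\Sigma,
\]
is symmetric (\cite{Rit}, \cite[Proposition 2.2]{CCHY1}). Write $\Sh e_n=le_n-X_n$ with $X_n\in\xi'$. Let $A:\xi'\to\xi'$ be $\Sh$ followed by orthogonal projection to $\xi'$, and let $k=\tr A/(2n-2)$. The $p$-mean curvature is
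\[
H=\tr\Sh=l+(2n-2)k.
\]
When we prescribe $H$, we mean that it takes the given value for some continuous choice of $e_{2n}$ on the regular part. A regular point is umbilic if $X_n=0$ \emph{and} $A=kI$ there.

\medskip
\textbf{Definition 1.1.} A regular point is \textbf{weakly umbilic} if at least one of the following holds there:

(1) $X_n=0$;

(2) $AJ=JA$.

\noindent We call $\Sigma$ weakly umbilic if all its regular points are. The alternative may vary from point to point.

\medskip
\textbf{Theorem A.} \textit{Let $\Sigma$ be a closed, connected, weakly umbilic hypersurface of $H_n$, $n\ge2$, with positive constant $p$-mean curvature. Then $\Sigma$ is a Heisenberg translate of a Pansu sphere.}

\medskip
\textbf{Corollary A$'$.} \textit{Let $\Sigma$ be closed and connected, with positive constant $p$-mean curvature. If $X_n\equiv0$, or if $A\equiv kI$, then $\Sigma$ is a Heisenberg translate of a Pansu sphere.}

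\medskip
The corollary is immediate, since $kI$ commutes with $J$. Theorem A contains Theorem A of \cite{CCHY1}. It does not settle the Alexandrov problem for $n\ge2$, because a pointwise hypothesis remains; see Section 6. The proof rests on two results, the first of which is local.

\medskip
\textbf{Theorem B.} \textit{On a weakly umbilic hypersurface with nonzero constant $p$-mean curvature, $X_n$ vanishes identically.}

\medskip
\textbf{Lemma C.} \textit{Let $\Sigma$ be closed, with $X_n\equiv0$ and $H=2n$. At every regular point where $A$ is positive definite, we have $A=I$ and $l=2$.}

\medskip
Condition (1) is the analogue of the Hopf condition for real hypersurfaces in complex space forms, and the first identity in (\ref{ode1}) below has a well-known counterpart there; see \cite{NR}. In $\mathbb C^n$, condition (2) is tied to Hermitian quadrics \cite{Bo}. The idea of following characteristic curves to the singular set comes from \cite{CHMY} and \cite{RR2}. Compared with \cite{CCHY1}, the new difficulty is that singular points need not be isolated, even when $X_n\equiv0$ and $H$ is constant.

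Section 2 contains the structure equations and the facts we need about singular points, and Section 3 gives examples. We prove Theorem B in Section 4. In Section 5 we study an ODE system along characteristic curves and deduce Lemma C. Theorem A is proved in Section 6.

\section{Basic formulas for hypersurfaces in $H_n$}

Write $H_n=\mathbb C^n\times\mathbb R$, with $z=x+iy$ and $J=i$. Let $\ip{\cdot}{\cdot}$ be the Euclidean inner product and
\[
h(v,w)=\sum v_j\bar w_j=\ip vw+i\ip v{Jw}.
\]
The contact form is $\Theta=dt+\ip{Jz}{dz}$, so $d\Theta(P,P')=2\ip{J\,dz(P)}{dz(P')}$. We identify a horizontal vector with its image under $dz$. The Levi metric then becomes $\ip\cdot\cdot$, and the pseudohermitian connection $\nabla$ becomes differentiation of $\mathbb C^n$-valued functions. Heisenberg translations preserve this identification and shift $z$ by a constant.

On the regular part of $\Sigma$ put
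\[
\nu=-e_{2n},\quad e=e_n=J\nu,\quad \hat T=T-\alpha\nu,\quad X=-X_n,\quad M=A-\alpha J.
\]
Then $\xi'=\{v:h(v,\nu)=0\}$. We write $\nabla'\varphi$ for the $\xi'$-gradient of a function $\varphi$, and set $Z=\nabla'\alpha$ and $f=e\alpha+2\alpha^2$. For $V\in\xi'$,
\begin{equation}\label{dnu}
\nabla_V\nu=MV+\ip XVe,\qquad \nabla_e\nu=X+le,\qquad \nabla_{\hat T}\nu=Z+fe.
\end{equation}
The first two formulas restate the definition and symmetry of $\Sh$. For the third, take the exterior derivative of the identity
\begin{equation}\label{tang}
\ip\nu{dz}+\alpha\Theta=0\quad\text{on }T\Sigma
\end{equation}
and evaluate it on $(V,\hat T)$ and $(e,\hat T)$.

Let $D$ be the connection on $\xi'$ obtained by projecting $\nabla$, and let $R$ be its curvature. Note that $DJ=0$. Write $\nabla_P\nu=\sigma(P)+\gamma(P)e$ with $\sigma(P)\in\xi'$; the values of $\sigma$ and $\gamma$ are given by (\ref{dnu}). For sections $V,W$ of $\xi'$ we have $\nabla_PV=D_PV-h(V,\sigma(P))\nu$. Applying $dz$ and $\Theta$ to the brackets therefore gives
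\begin{equation}\label{br}
\begin{aligned}
{}[e,V]&=D_eV-JMV-\ip{JX}Ve,\\
[V,W]&=D_VW-D_WV-\ip{(JA+AJ)V}We-2\ip{JV}W\hat T,\\
[\hat T,V]&=D_{\hat T}V+\alpha MV+\ip{\alpha X-JZ}Ve.
\end{aligned}
\end{equation}

\medskip
\textbf{Proposition 2.1.} \textit{For $V,W\in\xi'$ we have}
\begin{align}
D_VX&=(D_eM+MJM-lJM)V+ih(X,V)X,\label{c1}\\
D_eX&=\nabla'l+3(A+\alpha J)JX-lJX,\label{c2}\\
(D_VM)W-(D_WM)V&=\ip XVJMW-\ip XWJMV\label{c3}\\
&\quad-\ip{(JA+AJ)V}WX-2\ip{JV}WZ,\notag\\
D_VZ&=(D_{\hat T}M-\alpha M^2-fJM)V\label{c4}\\
&\quad+\ip XVJZ+\ip{JZ-\alpha X}VX,\notag\\
R(e,V)X&=h(X,MV)X-|X|^2MV.\label{c5}
\end{align}

\begin{proof}
The connection $\nabla$ is flat. Applying its curvature to $\nu$ and separating the components in $\xi'$ and $\mathbb C\nu$, we get
\begin{gather*}
D_P\sigma(P')-D_{P'}\sigma(P)-\sigma([P,P'])=\gamma(P)J\sigma(P')-\gamma(P')J\sigma(P),\\
d\gamma(P,P')=2\ip{J\sigma(P)}{\sigma(P')}.
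\end{gather*}
Insert (\ref{dnu}) and (\ref{br}). The first equation, for the pairs $(e,V)$, $(V,W)$ and $(\hat T,V)$, gives (\ref{c1}), (\ref{c3}) and (\ref{c4}). In (\ref{c1}) we have used $\ip XVJX+\ip{JX}VX=ih(X,V)X$. The second equation, for $(e,V)$, gives (\ref{c2}). Applying the curvature of $\nabla$ to a section $W$ of $\xi'$ gives
\[
R(P,P')W=h(W,\sigma(P'))\sigma(P)-h(W,\sigma(P))\sigma(P'),
\]
which contains (\ref{c5}).
\end{proof}

Now let $p$ be a singular point. Translate it to the origin and write $\Sigma$ near $p$ as a $C^2$ graph $t=u(z)$. As in \cite{CHY} and \cite{CCHY1}, consider
\[
F=\nabla u+Jz,\qquad K=dF(0)=U+J,
\]
where $U$ is the Hessian of $u$ at $0$. Since $\Theta=\ip F{dz}$ on the graph, the singular points near $p$ are the zeros of $F$.

\medskip
\textbf{Proposition 2.2.} \textit{{\rm(a)} At regular points near $p$ we have $\nu=-\alpha F$, $|\alpha|=1/|F|$, and $|\Sh|\le C|\alpha|$ for a constant $C$.}

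\textit{{\rm(b)} The space $\ker K$ is isotropic, so its dimension is at most $n$. If $\Sigma$ is connected, so is its regular part.}

\textit{{\rm(c)} If $H$ is bounded near $p$ and $\dim\ker K=n$, then $\operatorname{im}K=\ker K$.}

\begin{proof}
(a) By (\ref{tang}), $\nu=-\alpha F$. Differentiating, we find that $\Sh v$ is the projection to $\nu^\perp$ of $-\alpha(\operatorname{Hess}u)v$. This gives the bound, and also
\begin{equation}\label{Hgraph}
H=-\alpha\big(\Delta u-\ip{(\operatorname{Hess}u)\nu}\nu\big).
\end{equation}

(b) For $v,w\in\ker K$ we have $0=\ip{Kv}w-\ip v{Kw}=2\ip{Jv}w$. Hence $K$ has rank at least $n$. The singular set is thus closed and locally contained in a $C^1$ submanifold of codimension $n\ge2$, so it cannot disconnect $\Sigma$.

(c) Suppose $w=Kv\ne0$, and let $z=\varepsilon v\to0$. Then $|\alpha|\to\infty$, and $\nu\to w/|w|$ up to sign. So (\ref{Hgraph}) gives
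\begin{equation}\label{trU}
\ip{Uw}w=(\tr U)|w|^2\qquad\text{for all }w\in\operatorname{im}K.
\end{equation}
The space $L=\ker K$ is Lagrangian, and $Uv=-Jv$ for $v\in L$. As $U$ is symmetric, $UJv=-v+JU_0v$ for a symmetric map $U_0:L\to L$, and $\tr U=\tr U_0$. If $U_0v=\mu v$, then $w=KJv=-2v+\mu Jv$ satisfies $\ip{Uw}w=\mu|w|^2$. By (\ref{trU}), each of the $n\ge2$ eigenvalues of $U_0$ equals their sum. Hence $U_0=0$ and $\operatorname{im}K=K(JL)=L$.
\end{proof}

\section{Weak umbilicity and examples}

If $\Sigma$ is a level set of $w$ and $\nu=\nabla_bw/|\nabla_bw|$, then for $v\in\xi\cap T\Sigma$,
\begin{equation}\label{hess}
|\nabla_bw|\,\ip{\Sh v}v=\frac{d^2}{ds^2}\Big|_{s=0}w\big(z+sv,\ t-s\ip{Jz}v\big).
\end{equation}

\medskip
\textbf{Example 3.1.} Let $w=t^2+\frac14|z|^4+\sum a_j|z_j|^2$ with $a_j\ge0$. The right side of (\ref{hess}) is
\[
2|h(z,v)|^2+|z|^2|v|^2+2\sum a_j|v_j|^2,
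\]
which does not change when $v$ is replaced by $Jv$. So the closed hypersurface $\{w=1\}$ satisfies (2). Unless the $a_j$ are all equal, it is not rotationally invariant about any vertical axis, and hence not umbilic by \cite[Theorem B]{CCHY2}.

\medskip
\textbf{Example 3.2.} Consider the $C^2$ graph $t=g(|y|)-x\cdot y$ over $|y|<\frac12$, where $g(0)=0$ and $g'(r)=-4r^2/\sqrt{1-4r^2}$. Its singular set is the $n$-plane $y=0$, $t=0$. Elsewhere
\[
\nu=e^{i\psi}y/|y|,\qquad\sin\psi=2|y|.
\]
It follows that $\nabla_e\nu=2e$. For a real unit vector $v\perp y$ we get $\ip{Av}v=0$ and $\ip{AJv}{Jv}=2$. Thus $X_n\equiv0$, $H=2n$ and $l=2k$, but no point is umbilic. The last part of the proof of Lemma C rules out this behavior on a closed hypersurface.

\medskip
\textbf{Example 3.3.} The hypersurface $|z_1|=|z_2|\ne0$ in $H_2$ satisfies (2) by (\ref{hess}). It has $H=0$ and $X=Jz/|z|^2\ne0$. So Theorem B needs $H\neq0$.

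\section{Proof of Theorem B}

Suppose that the open set $\{X\ne0\}$ is not empty, and work on it. There $A$ and $M$ are complex linear, and so are their covariant derivatives.

The antilinear part of a real linear map $\Phi$ is $\frac12(\Phi(V)+i\Phi(JV))$. For instance, the antilinear part of $V\mapsto\ip PV$ is $\frac12h(P,V)$. Put $\bar D_V=\frac12(D_V+iD_{JV})$. Taking the parts of (\ref{c1}), (\ref{c4}) and (\ref{c3}) which are antilinear in $V$, we obtain
\begin{align}
\bar D_VX&=ih(X,V)X,\label{b1}\\
\bar D_VZ&=\tfrac i2h(X,V)Z+\tfrac i2h(Z,V)X-\tfrac\alpha2h(X,V)X,\label{b2}\\
(\bar D_VM)W&=ih(AW,V)X+ih(W,V)Z+\tfrac i2h(X,V)MW.\label{b3}
\end{align}
Define
\[
Y=AX+Z,\qquad Q=Z-i\alpha X,\qquad \dot X=D_eX.
\]

\medskip
\textbf{Step 1.} \textit{We have}
\begin{equation}\label{dotX}
\dot X=-i\big(Y+(2n+1)Q+HX\big).
\end{equation}
The complex trace of $M$ is $(n-1)(k-i\alpha)$. So the complex trace of (\ref{b3}) in $W$ reads
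\[
(n-1)\nabla'k=2iY+(n-1)i(Q+kX).
\]
Since $H$ is constant, $\nabla'l=-(2n-2)\nabla'k$. Also $(A+\alpha J)JX=i(Y-Q)$ and $l=H-(2n-2)k$. Substituting these into (\ref{c2}) gives (\ref{dotX}).

\medskip
\textbf{Step 2.} For a section $P$ of $\xi'$, put
\[
P^\flat=h(P,V),\qquad\delta P=h(\bar D_VP,V).
\]
At each point these are polynomials in the coordinates of $\bar V$. \textit{We claim that}
\begin{equation}\label{weights}
\delta X=i(X^\flat)^2,\quad \delta Q=\tfrac i2X^\flat Q^\flat,\quad \delta Y=\tfrac{5i}2X^\flat Y^\flat,\quad \delta\dot X=\tfrac{5i}2X^\flat\dot X^\flat.
\end{equation}
The first formula is (\ref{b1}). From (\ref{b1})--(\ref{b3}) and $\bar D_V\alpha=\frac12Z^\flat$ we get
\begin{align*}
\delta Z&=iX^\flat Z^\flat-\tfrac\alpha2(X^\flat)^2,\\
\delta(\alpha X)&=\tfrac12X^\flat Z^\flat+i\alpha(X^\flat)^2,\\
\delta(MX)&=\tfrac{5i}2X^\flat(MX)^\flat+iX^\flat Z^\flat-\alpha(X^\flat)^2.
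\end{align*}
As $Q=Z-i\alpha X$ and $Y=MX+i\alpha X+Z$, the second and third formulas follow.

For the fourth, extend $V$ so that $D_eV=0$. By (\ref{br}),
\[
D_V\dot X=D_eD_VX+D_{JMV}X+\ip{JX}V\dot X-R(e,V)X.
\]
We use (\ref{c1}) and (\ref{c5}) to find the antilinear parts of the four terms on the right. They are, in order,
\[
ih(\dot X,V)X+ih(X,V)\dot X,\qquad h(X,MV)X,\qquad\tfrac i2h(X,V)\dot X,\qquad-h(X,MV)X.
\]
Hence $\bar D_V\dot X=ih(\dot X,V)X+\frac{3i}2h(X,V)\dot X$, and the claim is proved.

\medskip
\textbf{Step 3.} Apply $\delta$ to (\ref{dotX}) and use (\ref{weights}). The terms containing $Y$ cancel, leaving
\[
X^\flat\big(2(2n+1)Q^\flat+\tfrac32HX^\flat\big)=0.
\]
The polynomial $X^\flat$ is not zero. So $Q=cX$ on our open set, with the constant $c=-3H/(8n+4)$. The first two formulas of (\ref{weights}) now give $ic(X^\flat)^2=\frac i2c(X^\flat)^2$. Thus $c=0$, contrary to $H\ne0$. \qed

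\section{An ODE system and proof of Lemma C}

In this section $\Sigma$ is closed, $X\equiv0$ and $H=2n$. A prime denotes differentiation along a characteristic curve, that is, an integral curve of $e$. Along such a curve
\[
z'=i\nu,\qquad \nu'=il\nu,\qquad t'=-\ip z\nu.
\]
So $\xi'$ is a fixed subspace of $\mathbb C^n$ along it, and $D_e$ is ordinary differentiation. Define
\[
N=A-\frac l2I,\qquad \beta=\alpha'+\alpha^2+\frac{l^2}4,\qquad \kappa=\alpha^2+\frac{\tr(J^{-1}AJA)}{2n-2}.
\]
Note that $\kappa>0$ wherever $A$ is positive definite.

\medskip
\textbf{Proposition 5.1.} \textit{Along characteristic curves,}
\begin{gather}
NJN=\beta J,\qquad A'=\tfrac l2[J,N]-2\alpha N,\label{ode1}\\
k'=\alpha(l-2k),\qquad\alpha'=\kappa-2\alpha^2-kl,\qquad\kappa'=-2\alpha\kappa.\label{ode2}
\end{gather}

\begin{proof}
By (\ref{c1}), $M'=lJM-MJM$. With $M=\frac l2I+N-\alpha J$ this becomes
\[
A'-\alpha'J=\big(\tfrac{l^2}4+\alpha^2\big)J-NJN+\tfrac l2[J,N]-2\alpha N.
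\]
Its skew and symmetric parts are (\ref{ode1}). The trace of the symmetric part gives $k'$. Put $\kappa_1=\kappa-\alpha^2$. The first identity in (\ref{ode1}) gives $\kappa_1=\beta+kl-l^2/4$, which is the formula for $\alpha'$.

Finally, $A'=\frac l2[J,A]-2\alpha A+\alpha lI$. The commutator does not contribute to $\kappa_1'$, because $\kappa_1$ is unchanged when $A$ is conjugated by $e^{sJ}$. So $\kappa_1'=-4\alpha\kappa_1+2\alpha kl$, and $\kappa'=2\alpha\alpha'+\kappa_1'=-2\alpha\kappa$.
\end{proof}

\textbf{Lemma 5.2.} \textit{Let $p$ be a regular point with $\kappa(p)>0$. The characteristic curve starting at $p$ reaches a singular point at a finite parameter $s_*$, and $\kappa\to\infty$ as $s\to s_*$. Along this curve $k=1$ and $l=2$. Moreover, either $A(p)=I$ or $\beta(p)<0$.}

\begin{proof}
Let $[0,s_*)$ be the maximal interval of the curve in the regular part. By (\ref{ode2}), $\kappa$ stays positive, and
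\[
\Big(\frac{k+i\alpha}\kappa\,\nu\Big)'=i\nu=z'.
\]
(This extends the formula for the center of an umbilic hypersurface in \cite{CCHY2}.) After a Heisenberg translation we may assume that $z=(k+i\alpha)\nu/\kappa$ along the curve. Then $t'=-k/\kappa$ and $|\alpha|/\kappa\le|z|$. Using (\ref{ode2}) again, we get
\begin{equation}\label{drift}
\Big(\frac\alpha\kappa-Ht\Big)'=1+\frac{(H-l)k}\kappa=1+\frac{(2n-2)k^2}\kappa\ \ge\ 1.
\end{equation}
The function in parentheses is bounded because $\Sigma$ is compact. So $s_*<\infty$. The curve has unit speed, hence converges in $\Sigma$, and its limit is singular by maximality.

Below, $C$ denotes various positive constants. As $s\to s_*$ we have $|\alpha|\to\infty$ by Proposition 2.2(a), and $|\alpha|\le C\kappa$. In particular $\kappa\to\infty$.

Since $l-2k=-2n(k-1)$, (\ref{ode2}) shows that $(k-1)/\kappa^n$ is constant. But $|k|\le C|\alpha|\le C\kappa$ near $s_*$ by Proposition 2.2(a), and $n\ge2$. So this constant is zero, which means $k=1$ and $l=2$.

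Now $N=A-I$, and (\ref{ode1}), (\ref{ode2}) give
\[
(N/\kappa)'=[J,N/\kappa],\qquad\beta=\kappa-1-\alpha^2.
\]
Thus $N/\kappa$ evolves by conjugation with $e^{sJ}$, so $|N|/\kappa$ and $\beta/\kappa^2$ are constant. If $N(p)\ne0$, the bound $|N|\le C|\alpha|$ gives $\kappa\le C|\alpha|$ near $s_*$. There $\beta/\kappa^2\le1/\kappa-1/C^2$, which is eventually negative. Hence $\beta(p)<0$.
\end{proof}

\begin{proof}[Proof of Lemma C]
By Lemma 5.2 it suffices to show that the open set $\mathcal O$, on which $A$ is positive definite and $\beta<0$, is empty. Suppose it is not. On $\mathcal O$ we have $k=1$, $l=2$, $M=I+N-\alpha J$ and $f=\kappa-2$.

\medskip
\textbf{Step 1.} \textit{The endpoint map.} Fix $p\in\mathcal O$. Quantities written without the argument $s$ are evaluated at $p$. Along the curve from $p$, the function $\rho(s)=\kappa/\kappa(s)$ satisfies $\rho'=2\alpha(s)\rho$ and $\rho''=2\kappa-4\rho$. Therefore
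\[
\rho(s)=(\cos s+\alpha\sin s)^2+\beta\sin^2s.
\]
By Lemma 5.2, $s_*$ is the first positive zero of $\rho$. This zero is simple, and
\[
\cot s_*=\sqrt{-\beta}-\alpha,\qquad0<s_*<\pi.
\]
So $s_*$ is a smooth function on $\mathcal O$. The limits of $\nu(s)$ and $z(s)$ at the endpoint are
\[
\nu_*=e^{2is_*}\nu,\qquad z_*=z+\tfrac12(e^{2is_*}-1)\nu,
\]
and they are smooth on $\mathcal O$ too. The endpoint itself depends continuously on $p$ as a point of $\Sigma$, since the curves have unit speed and $s_*$ is continuous.

For $V\in\xi'$ we compute from (\ref{dnu})
\begin{align}
dz_*(V)&=V+\tfrac12(e^{2is_*}-1)MV+(Vs_*)J\nu_*\label{e1}\\
&=e^{is_*}\sin s_*\,\big(\sqrt{-\beta}\,I+JN\big)V+(Vs_*)J\nu_*,\notag\\
d\nu_*(V)&=e^{2is_*}MV+2(Vs_*)J\nu_*,\label{e2}\\
\ip{dz_*(\hat T)}{\nu_*}&=-\alpha\cos2s_*-\tfrac12f\sin2s_*=-\tfrac12\rho'(s_*)\ne0.\label{e3}
\end{align}
By (\ref{ode1}), $(JN)^2=-\beta I$. Also $\tr JN=0$, as $N$ is symmetric. So $\sqrt{-\beta}\,I+JN$ has rank $n-1$. Hence $dz_*(\xi')$ has dimension at least $n-1$, and it is orthogonal to $\nu_*$. Together with (\ref{e3}), this shows that $dz_*$ has rank at least $n$.

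\medskip
\textbf{Step 2.} \textit{The endpoints project onto a Lagrangian submanifold tangent to $\nu_*$.} Take $F$ and $K$ as in Proposition 2.2, at the endpoint of the curve from $p$. Nearby endpoints are zeros of $F$, so $\operatorname{im}dz_*\subset\ker K$. By Step 1 and Proposition 2.2(b),(c),
\[
\operatorname{im}dz_*=\ker K=\operatorname{im}K,
\]
and this space is Lagrangian. Along the curve, as $s\to s_*$,
\[
F=(s-s_*)KJ\nu_*+o(s-s_*),\qquad|F|=\frac1{|\alpha(s)|}=\frac{2\rho}{|\rho'|}\sim2|s-s_*|.
\]
So $KJ\nu_*\ne0$. Since $\nu(s)=\pm F/|F|$, we conclude that $\nu_*\in\operatorname{im}K$.

All this holds at every point of $\mathcal O$. By the constant rank theorem, $z_*$ maps a neighborhood of $p$ onto a smooth Lagrangian submanifold $\Gamma\subset\mathbb C^n$, and $G=(z_*,\nu_*)$ takes values in its unit tangent bundle $S\Gamma$. In particular $J\nu_*$ is normal to $\Gamma$. So (\ref{e1}) and (\ref{e2}) give
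\begin{equation}\label{e4}
Vs_*=0,\qquad d\nu_*(V)=e^{2is_*}MV,\qquad\ip{d\nu_*(V)}{J\nu_*}=0\qquad(V\in\xi').
\end{equation}

\medskip
\textbf{Step 3.} \textit{The second fundamental form of $\Gamma$ vanishes.} Suppose $dG(V+c\hat T)=0$. Then $c=0$ by (\ref{e3}), $MV=0$ by (\ref{e4}), and $V=0$ by (\ref{e1}). As $\dim S\Gamma=2n-1$, the map $G$ is a submersion and has open image. Moreover, at $(a,\tau)=G(p)$, a count of dimensions gives
\[
dG(\xi')=\mathcal E:=\{(\dot a,\dot\tau)\in T_{(a,\tau)}S\Gamma:\ \ip{\dot a}\tau=0\}.
\]

Let $\mathrm{II}$ be the second fundamental form of $\Gamma$ at $a$. Because $\Gamma$ is Lagrangian, the form $\mathcal C(v_1,v_2,v_3)=\ip{\mathrm{II}(v_1,v_2)}{Jv_3}$ is totally symmetric and determines $\mathrm{II}$. On $\mathcal E$ we have $\ip{\dot\tau}{J\tau}=\mathcal C(\dot a,\tau,\tau)$. So (\ref{e4}) says that
\[
\mathcal C(v,\tau,\tau)=0\qquad\text{for all }v\in T_a\Gamma\text{ with }v\perp\tau.
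\]
Since $G$ has open image, this holds for all $\tau$ in a nonempty open subset of the unit sphere of $T_a\Gamma$. On that subset the function $\tau\mapsto\mathcal C(\tau,\tau,\tau)$ has zero differential. It is real analytic and odd, and the sphere is connected because $n\ge2$. Hence it vanishes identically, and $\mathrm{II}=0$ at $a$.

Now choose a nonzero $v\in T_a\Gamma$ orthogonal to $\nu_*(p)$. Since $\mathrm{II}=0$, the vector $(v,0)$ belongs to $\mathcal E$. So it equals $dG(V)$ for some nonzero $V\in\xi'$. By (\ref{e4}), $MV=0$, and thus $\ip{AV}V=\ip{MV}V=0$. This contradicts the positivity of $A$.
\end{proof}

\section{Proof of Theorem A and an open question}

\begin{proof}[Proof of Theorem A]
After a dilation we may assume $H=2n$. By Theorem B, $X_n\equiv0$. Let $\Omega$ be the set of regular points where $A$ is positive definite. It is open. By Lemma C it coincides with $\{A=I\}$, so it is also closed in the regular part.

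To see that $\Omega\neq\emptyset$, take a point where $|z|$ attains its maximum $r>0$ on $\Sigma$. The tangent plane there is vertical, so the point is regular and $z=\pm r\nu$. Along a horizontal curve in $\Sigma$ through this point with velocity $v$, we have
\[
0\ge\frac{d^2}{ds^2}\frac{|z|^2}2=|v|^2\mp r\ip{\Sh v}v.
\]
Hence $\Sh$ is definite there, and it is positive because $H>0$.

By Proposition 2.2(b), $\Omega$ is the whole regular part. Thus $\Sigma$ is umbilic with $k=1$ and $l=2$. Theorem 1.3 of \cite{CCHY1} states that a closed, connected, umbilic hypersurface with $l=2k$ is a Heisenberg translate of the Pansu sphere $S_k$. This finishes the proof.
\end{proof}

By Theorem A, a closed, connected hypersurface of positive constant $p$-mean curvature which is not a Pansu sphere must contain a nonempty open set on which both $X_n$ and $AJ-JA$ are nowhere zero. If it bounds a domain, it is also unstable by \cite{CKL1}. We have not been able to exclude such a hypersurface. Our argument does not use embeddedness, and when $X_n\ne0$ the equations along characteristic curves no longer form a closed system. So the Alexandrov problem raised in \cite{CCHY1} is left open here.

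\medskip
\textbf{Question.} \textit{For $n\ge2$, must a closed, connected, embedded hypersurface of $H_n$ with constant $p$-mean curvature be weakly umbilic, and hence a Pansu sphere?}

\begin{thebibliography}{99}
\bibitem{Al} Alexandrov, A. D., \textit{Uniqueness theorems for surfaces in the large I}, Vestnik Leningrad Univ., 11 (1956) 5--17.

\bibitem{Bo} Bolt, M., \textit{The M\"obius geometry of hypersurfaces}, Michigan Math. J., 56 (2008) 603--622.

\bibitem{CKL1} Chen, W.-C., Kao, W.-T., and Lien, C.-K., \textit{Stable rigidity in the Heisenberg groups}, arXiv:2610.03900.

\bibitem{CKL2} Chen, W.-C., Kao, W.-T., and Lien, C.-K., \textit{The isoperimetric inequality in higher-dimensional Heisenberg groups}, arXiv:2610.03905.

\bibitem{CCHY1} Cheng, J.-H., Chiu, H.-L., Hwang, J.-F., and Yang, P., \textit{Umbilicity and characterization of Pansu spheres in the Heisenberg group}, J. Reine Angew. Math., 738 (2018) 203--235; arXiv:1406.2444.

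\bibitem{CCHY2} Cheng, J.-H., Chiu, H.-L., Hwang, J.-F., and Yang, P., \textit{Umbilic hypersurfaces of constant sigma-$k$ curvature in the Heisenberg group}, Calc. Var. and PDE, 55 (2016); arXiv:1512.05859.

\bibitem{CHMY} Cheng, J.-H., Hwang, J.-F., Malchiodi, A., and Yang, P., \textit{Minimal surfaces in pseudohermitian geometry}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5), 4 (2005) 129--177.

\bibitem{CHY} Cheng, J.-H., Hwang, J.-F., and Yang, P., \textit{Existence and uniqueness for $p$-area minimizers in the Heisenberg group}, Math. Ann., 337 (2007) 253--293.

\bibitem{CLL} Chiu, H.-L., Lai, S.-H., and Liu, H.-F., \textit{The classification of rotationally symmetric hypersurfaces in the Heisenberg groups $H_n$}, arXiv:2509.04972.

\bibitem{NR} Niebergall, R. and Ryan, P. J., \textit{Real hypersurfaces in complex space forms}, in Tight and Taut Submanifolds, MSRI Publ. 32, Cambridge Univ. Press, 1997, 233--305.

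\bibitem{Rit} Ritor\'e, M., \textit{A proof by calibration of an isoperimetric inequality in the Heisenberg group $H^n$}, Calc. Var. and PDE, 44 (2012) 47--60.

\bibitem{RR1} Ritor\'e, M. and Rosales, C., \textit{Rotationally invariant hypersurfaces with constant mean curvature in the Heisenberg group $H^n$}, J. Geom. Anal., 16 (2006) 703--720.

\bibitem{RR2} Ritor\'e, M. and Rosales, C., \textit{Area-stationary surfaces in the Heisenberg group $H^1$}, Adv. Math., 219 (2008) 633--671.
\end{thebibliography}
\end{document}
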